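\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand\Ga{\Gamma} \newcommand\Om{\Omega}
\newcommand\al{\alpha} \newcommand\be{\beta}
\newcommand\ZZ{\mathbb{Z}} \newcommand\FF{\mathbb{F}}
\newcommand\BB{\mathcal{B}} \newcommand\CC{\mathcal{C}}
\newcommand\TT{\mathcal{T}} \newcommand\XX{\mathcal{X}}
\newcommand\Sy{\mathrm{S}} \newcommand\Al{\mathrm{A}} \newcommand\Di{\mathrm{D}}
\newcommand\K{\mathsf{K}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Sym{\mathrm{Sym}} \newcommand\Cay{\mathrm{Cay}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\AGL{\mathrm{AGL}}
\newcommand\PSL{\mathrm{PSL}} \newcommand\PGL{\mathrm{PGL}} \newcommand\PSU{\mathrm{PSU}}
\newcommand\PGaL{\mathrm{P\Gamma L}} \newcommand\PX{\mathrm{PX}}
\newcommand\la{\langle} \newcommand\ra{\rangle} \newcommand\ov{\overline}

\newtheorem{theorem}{Theorem}[section]
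\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Vertex-transitive graphs of order $p^3$]
{Automorphism groups of vertex-transitive graphs of order $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 20B25, 05C25, 05E18.}

\begin{abstract}
A permutation group is called {\it $2$-closed} if it is the full automorphism group of an arc-coloured digraph. In this paper, the transitive $2$-closed groups of degree $p^3$ are classified for every odd prime $p$. This determines the automorphism groups of all vertex-transitive graphs and digraphs of order $p^3$, for which a full answer was known only for Cayley digraphs on abelian groups. Such a group has a regular normal subgroup, or is a generalized wreath product, or is of product type or of Praeger--Xu type, or is one of seven groups of degree $27$, $125$, $343$ or $1331$. The groups of Praeger--Xu type include $\PGaL(d,q)^p\rtimes\Di_{2p}$ whenever $p=(q^d-1)/(q-1)$ with $d\geq3$. As applications, we classify the vertex- and edge-transitive graphs of order $p^3$ and arbitrary valency, and we show that exactly two half-arc-transitive graphs of odd prime-cube order are not normal Cayley graphs.
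\end{abstract}

\maketitle

\noindent{\small {\sc Keywords.} $2$-closed group, vertex-transitive graph, normal Cayley graph, half-arc-transitive graph}

\section{Introduction}

All groups and digraphs in this paper are finite, digraphs have no loops, and a graph is a digraph with a symmetric arc set. A graph $\Ga$ is {\it vertex-transitive}, {\it edge-transitive} or {\it arc-transitive} if its automorphism group $\Aut(\Ga)$ is transitive on its vertices, edges or arcs, respectively, and it is {\it half-arc-transitive} if it has the first two properties but not the third. An {\it orbital} of a group $G\leq\Sym(\Om)$ is an orbit of $G$ on $\Om\times\Om$. The {\it $2$-closure} $G^{(2)}$ consists of the permutations of $\Om$ preserving every orbital of $G$, and $G$ is {\it $2$-closed} if $G=G^{(2)}$. The automorphism group of every digraph is $2$-closed. For a group $R$ and $S\subseteq R\setminus\{1\}$, the {\it Cayley digraph} $\Cay(R,S)$ has vertex set $R$ and arcs $(x,sx)$ with $x\in R$ and $s\in S$. We identify $R$ with its right regular representation, and call $\Cay(R,S)$ {\it normal} if $R$ is normal in its automorphism group. The stabilizer of $S$ in $\Aut(R)$ is written $\Aut(R,S)$.

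Finding the automorphism groups of vertex-transitive digraphs is a central problem of algebraic graph theory, see \cite{BD,Dobson}, and it has been solved for few orders. Let $p$ be a prime. For order $p$ the answer follows from Burnside's theorem on groups of prime degree~\cite{Alspach}. Klin and P\"oschel~\cite{KP} dealt with circulants of odd prime-power order, and Dobson and Witte~\cite{DW} completed the order $p^2$ in 2002. By Maru\v{s}i\v{c}~\cite{Mar}, a vertex-transitive digraph of order $p^3$ is a Cayley digraph, so that five groups have to be considered. The cyclic one is covered by \cite{KP}, the group $\ZZ_p^3$ was treated by Dobson and Kov\'acs~\cite{DK} for odd $p$, and $\ZZ_p\times\ZZ_{p^2}$ by Dobson~\cite{Dobson} for $p\geq5$. For the two nonabelian groups $R$, a theorem of Wang, Feng and Zhou~\cite{WFZ} on $2$-genetic groups shows that if $p\nmid|\Aut(R,S)|$ and $p>11$, then a connected $\Cay(R,S)$ is normal; they also found non-normal examples for $p=5,7,11$. The hypothesis on $\Aut(R,S)$ says that $R$ is a Sylow subgroup of the full automorphism group. Without it, the following problem has to our knowledge remained open.

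\begin{problem}\label{problem}
Determine the automorphism groups of all vertex-transitive digraphs of order $p^3$, where $p$ is an odd prime.
\end{problem}

Our first main result solves Problem~\ref{problem}.

\begin{theorem}\label{Thm-group}
Let $p$ be an odd prime and let $G$ be a transitive $2$-closed group of degree $p^3$. Then, up to permutation isomorphism, one of the following holds:
\begin{itemize}
\item[(1)] $G$ has a regular normal subgroup;
\item[(2)] $G$ is a generalized wreath product $(\Sy_b\wr X_1)\cap(X_2\wr\Sy_{p^3/c})$, where $p\leq b\leq c\leq p^2$, and $X_1$ and $X_2$ are transitive $2$-closed groups of degrees $p^3/b$ and $c$;
\item[(3)] $G$ is of product type, that is, one of the following groups in product action:
 \begin{itemize}
 \item[(i)] $\Sy_b\times X$, where $b\in\{p,p^2,p^3\}$ and $X$ is transitive and $2$-closed of degree $p^3/b$;
 \item[(ii)] $\Sy_p\wr\Sy_3$;
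 \item[(iii)] $(\Sy_p\wr\Sy_2)\times(\FF_p\rtimes D)$ with $D\leq\FF_p^*$, or its twisted subgroup of index $2$;
 \end{itemize}
\item[(4)] $G$ is of Praeger--Xu type: $G=K.\ZZ_p$ or $K.\Di_{2p}$, where $K$ is $\Sy_p^{\,p}$, or $\PGaL(d,q)^p$ with $p=(q^d-1)/(q-1)$ and $d\geq3$, or $\PSL(2,11)^{11}$ with $p=11$, or $(\FF_p\rtimes D_0)^p.(D/D_0)$ with $D_0\leq D\leq\FF_p^*$;
\item[(5)] $p=3$ and $G=\PSU(4,2).\ZZ_2$, or $p\in\{5,7,11\}$ and $G=\ZZ_p^2\rtimes\SL(2,p)$ or $\ZZ_p^2\rtimes(\SL(2,p)\circ\ZZ_{p-1})$.
\end{itemize}
\end{theorem}

The groups $X$, $X_1$ and $X_2$ have degree at most $p^2$, and so they are known. The seven groups in part (5) are all $2$-closed.

A second reason for studying Problem~\ref{problem} comes from edge-transitive graphs. The arc-transitive graphs of prime order were classified by Chao~\cite{Chao}, and there is no half-arc-transitive graph of order $p$ or $p^2$. For order $p^3$, Xu~\cite{Xu} classified the half-arc-transitive graphs of valency $4$, Wang and Feng~\cite{WF} those of valency $6$ or $8$, and Li and Sim~\cite{LS} studied the metacirculant ones. Theorem~\ref{Thm-group} allows us to drop all restrictions on the valency.

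\begin{theorem}\label{Thm-edge}
Let $p$ be an odd prime and let $\Ga$ be a connected vertex-transitive graph of order $p^3$. Then $\Ga$ is edge-transitive if and only if it is isomorphic to one of the following graphs, where $b\in\{p,p^2\}$ and $\Sigma$ is a connected arc-transitive graph of the appropriate order $p$ or $p^2$:
\begin{itemize}
\item[(1)] a normal Cayley graph $\Cay(R,S)$ with $S=s^H\cup(s^{-1})^H$, where $H=\Aut(R,S)$;
\item[(2)] the lexicographic product $\Sigma[\ov{\K_b}]$;
\item[(3)] $\K_{p^3}$, the direct product $\K_b\times\Sigma$ or $H(2,p)\times\Sigma$, the Hamming graph $H(3,p)$ or its distance-$2$ graph, or $\TT(p,r)$ with $4\mid r$ and $r\mid(p-1)$;
\item[(4)] $\PX(I)$ for an admissible relation $I$;
\item[(5)] the Schl\"afli graph or its complement, $\XX_5$, $\XX_7$ or $\XX_{11}$.
\end{itemize}
All graphs in {\rm(2)--(5)} are arc-transitive, except $\XX_7$ and $\XX_{11}$.
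\end{theorem}

\begin{theorem}\label{Thm-half}
Let $p$ be an odd prime. A graph of order $p^3$ is half-arc-transitive if and only if it is isomorphic to one of the following graphs:
\begin{itemize}
\item[(1)] $\Cay(R,S)$, where $R$ is nonabelian of order $p^3$, the group $H=\Aut(R,S)$ has order prime to $p$, and $S=s^H\cup(s^{-1})^H$ with $s^{-1}\notin s^H$;
\item[(2)] $\XX_7$, of order $343$ and valency $96$, or $\XX_{11}$, of order $1331$ and valency $240$.
\end{itemize}
A graph in {\rm(1)} has automorphism group $R\rtimes H$, and two such graphs $\Cay(R,S)$ and $\Cay(R_1,S_1)$ are isomorphic if and only if some isomorphism $R\to R_1$ maps $S$ to $S_1$. The graphs in {\rm(2)} are not normal Cayley graphs.
\end{theorem}

\noindent{\bf Remark:} The groups and graphs named above are defined in Section~\ref{Examples}. The examples for $p=5,7,11$, including the half-arc-transitive graphs $\XX_7$ and $\XX_{11}$, go back to \cite{WFZ}; what we add is that there are no others. The proof of Theorem~\ref{Thm-group} does not start from a regular subgroup. It looks instead at the way in which the point stabilizers sit in the generalized Fitting subgroup, and it uses the classification of finite simple groups only through Proposition~\ref{simple}.

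\medskip
The paper is arranged as follows. Section~\ref{Prelim} collects notation and known results, and Section~\ref{Examples} constructs the groups and graphs of the three theorems. Section~\ref{Components} deals with groups having a component. Theorem~\ref{Thm-group} is proved in Section~\ref{MainProof}, and Theorems~\ref{Thm-edge} and~\ref{Thm-half} are proved in Section~\ref{Graphs}.

\section{Preliminaries}\label{Prelim}

From now on $p$ is an odd prime. We write $\Sy_n$, $\Al_n$ and $\Di_{2n}$ for the symmetric and alternating groups of degree $n$ and the dihedral group of order $2n$. For a subgroup $D$ of the multiplicative group $\FF_p^*$, the group $\FF_p\rtimes D$ consists of the maps $x\mapsto\lambda x+c$ with {\it linear part} $\lambda\in D$ and $c\in\FF_p$, and $D^2$ is the subgroup of squares of $D$. In an imprimitive wreath product $X\wr Y$, the group $Y$ permutes the blocks. As usual, $\Phi(G)$ is the Frattini subgroup of $G$ and $O_p(G)$ is its largest normal $p$-subgroup. A {\it component} of $G$ is a subnormal quasisimple subgroup, and $E(G)$ is the product of all components. In the direct product of two graphs, two vertices are adjacent if they are adjacent in both coordinates, while $\Sigma[\ov{\K_b}]$ arises from $\Sigma$ by replacing each vertex by $b$ vertices and each edge by $\K_{b,b}$.

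The list in the first proposition, and its statement on $2$-transitivity, are due to Guralnick~\cite{Gur}. The other assertions are standard properties of the listed groups.

\begin{proposition}\label{simple}
Let $T$ be a nonabelian simple group with a subgroup $H$ of index $p^a>1$. Then $T=\Al_{p^a}$ and $H=\Al_{p^a-1}$, or $T=\PSL(d,q)$ with $d$ prime and $H$ is the stabilizer of a point or a hyperplane, or $(T,p^a)$ is $(\PSL(2,11),11)$, $(\mathrm{M}_{11},11)$, $(\mathrm{M}_{23},23)$ or $(\PSU(4,2),27)$. Furthermore,
\begin{itemize}
\item[(1)] $H$ is maximal in $T$, and $T$ is $2$-transitive on the cosets of $H$ unless $T=\PSU(4,2)$. In that case $T$ has rank $3$, and $T^{(2)}=\Aut(T)=T.\ZZ_2$ is the automorphism group of the Schl\"afli graph;
\item[(2)] the proper subgroups of $p$-power index form one conjugacy class of $T$, except that there are two classes for $\PSL(d,q)$ with $d\geq3$ and for $\PSL(2,11)$. The two classes are the stabilizers of the points and of the blocks of $\mathrm{PG}(d-1,q)$ or of the $2$-$(11,5,2)$ design, and $T$ is transitive on the flags and on the antiflags;
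\item[(3)] $p$ does not divide the order of the Schur multiplier of $T$.
\end{itemize}
\end{proposition}

For (3), see \cite[Theorem 5.1.4]{KL}. The only point to check is that $p\nmid(d,q-1)$ when $T=\PSL(d,q)$. Otherwise $d=p$, and $p^a=1+q+\cdots+q^{p-1}$ would exceed $p$ and be congruent to $p$ modulo $p^2$.

Let $G$ be transitive of $p$-power degree. Then the Sylow $p$-subgroups of $G$ are transitive, and the orbits of a subnormal subgroup have $p$-power length. In particular, $G$ has no nontrivial normal $p'$-subgroup, and its generalized Fitting subgroup is $O_p(G)E(G)$. This subgroup contains its centralizer, and a $p'$-automorphism of a $p$-group is trivial if it is trivial on the Frattini quotient (see \cite[Sections 24 and 31]{Asch}). This gives the next proposition.

\begin{proposition}\label{Fitting}
Let $G$ be transitive of $p$-power degree with $E(G)=1$, and let $Q=O_p(G)$. Then $G/Q$ acts faithfully on $Q/\Phi(Q)$, and $O_p(G/Q)=1$.
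\end{proposition}

We shall also use two classical facts from \cite[Chapter II]{Hupp}: any two Sylow $p$-subgroups of $\GL(2,p)$ generate $\SL(2,p)$, and for $p\geq5$ the group $\PSL(2,p)$ has a subgroup of index $p$ only if $p\in\{5,7,11\}$.

If $N\leq G$ and $G$ is $2$-closed, then $N^{(2)}\leq G$. A useful instance is Wielandt's dissection theorem~\cite{Wie}.

\begin{proposition}\label{dissection}
Let $G\leq\Sym(\Om)$ be $2$-closed, let $N\leq G$, and let $\Delta$ be a union of $N$-orbits. Assume that $N_\al$ is transitive on $\be^N$ for all $\al\in\Delta$ and $\be\in\Om\setminus\Delta$. Then for each $n\in N$, the permutation which agrees with $n$ on $\Delta$ and fixes $\Om\setminus\Delta$ pointwise lies in $G$.
\end{proposition}

We call a transitive group $G\leq\Sym(\Om)$ {\it decomposable} if the support of some non-identity element lies in a block $C\neq\Om$, and {\it indecomposable} otherwise. Decomposable $2$-closed groups are the generalized wreath products familiar from the theory of circulants, compare \cite{BD,KP}. We include the short proof.

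\begin{lemma}\label{wreath}
Let $G\leq\Sym(\Om)$ be transitive, $2$-closed and decomposable. Then $G$ has block systems $\BB$ and $\CC$, with block sizes $1<b\leq c<|\Om|$, such that $\BB$ refines $\CC$ and every orbital joining different blocks of $\CC$ is a union of sets $B\times B'$ with $B,B'\in\BB$. Moreover,
$$G=(\Sy_b\wr X_1)\cap(X_2\wr\Sy_{|\Om|/c}),$$
where $X_1$ and $X_2$ are the $2$-closures of the groups induced on $\BB$ and on a block of $\CC$. If $|\Om|$ is a power of $p$, then $p^{p+1}$ divides $|G|$.
\end{lemma}

\begin{proof}
Let $\CC$ be the block system given by the definition. For $C\in\CC$, let $L_C\neq1$ be the group of elements of $G$ with support in $C$. Then $L=\prod_{C\in\CC}L_C$ is normal in $G$, and we let $\BB$ be its set of orbits. If $B,B'\in\BB$ lie in different blocks of $\CC$, then $L$ is transitive on $B\times B'$. So an orbital joining different blocks of $\CC$ is the full preimage of an orbital on $\BB$, and it is preserved by $\Sy_b\wr X_1$. The permutations preserving all the remaining orbitals form the group $X_2\wr\Sy_{|\Om|/c}$. Both wreath products contain $G$, and their intersection lies in $G^{(2)}=G$. If $|\Om|$ is a power of $p$, then $|\CC|\geq p$, and $p$ divides each $|L_C|$ as well as $|G/L|$.
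\end{proof}

Part (1) of the last proposition is due to Godsil~\cite{Godsil}. Part (2) holds because inversion is an automorphism of a Cayley graph on an abelian group, and vertex-transitive graphs of order $p$ or $p^2$ are Cayley graphs~\cite{Mar}.

\begin{proposition}\label{Cayley}
\begin{itemize}
\item[(1)] The normalizer of $R$ in $\Aut(\Cay(R,S))$ is $R\rtimes\Aut(R,S)$.
\item[(2)] An edge-transitive Cayley graph on an abelian group is arc-transitive. In particular, so is every vertex- and edge-transitive graph of order $p$ or $p^2$.
\end{itemize}
\end{proposition}

\section{Examples}\label{Examples}

This section defines the groups and graphs which occur in the main theorems. We begin with the product type.

\begin{example}\label{Ex-product}
Let $D\leq\FF_p^*$ have order $r$. The group $(\Sy_p\wr\Sy_2)\times(\FF_p\rtimes D)$ acts on $\FF_p^2\times\FF_p$. If $r$ is even, its {\it twisted subgroup} consists of the elements $(g,h)$ such that $g\in\Sy_p\times\Sy_p$ if and only if $h\in\FF_p\rtimes D^2$. If $4\mid r$, then $-1\in D^2$, and we define the graph $\TT(p,r)$ by joining $(a,b,x)$ to all $(a',b,x+d)$ with $a'\neq a$ and $d\in D^2$, and to all $(a,b',x+d)$ with $b'\neq b$ and $d\in D\setminus D^2$. The twisted subgroup is transitive on the arcs of $\TT(p,r)$.
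\end{example}

The next construction extends that of the graphs $C(p,p,2)$ of Praeger and Xu~\cite{PXu}.

\begin{example}\label{Ex-PX}
Choose two sets $\Delta,\Delta'$ of size $p$, a group $Y$ acting on both, a map $\pi$ interchanging them, and a subgroup $K\leq Y^p$, in one of the following ways.
\begin{itemize}
\item[(a)] Let $p\geq5$, and let $\Delta$ and $\Delta'$ be the points and the blocks of the design whose blocks are the singletons, of the point-hyperplane design of $\mathrm{PG}(d-1,q)$ with $d\geq3$, or of the $2$-$(11,5,2)$ design. Let $Y$ be the automorphism group $\Sy_p$, $\PGaL(d,q)$ or $\PSL(2,11)$ of the design, let $\pi$ be a polarity, and let $K=Y^p$.
\item[(b)] Let $\Delta=\Delta'=\FF_p$, let $D_0\leq D\leq\FF_p^*$, and let $Y=\FF_p\rtimes D$. Let $\pi$ be the multiplication by some $\mu$ with $\mu^2\in D$, and let $K$ consist of the $p$-tuples whose linear parts all lie in one coset of $D_0$.
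\end{itemize}
On $\Om=\ZZ_p\times\Delta\times\Delta'$, define the action of $y=(y_i)_{i\in\ZZ_p}\in K$ and two permutations $\rho,\tau$ by
$$(i,a,b)^y=(i,a^{y_i},b^{y_{i+1}}),\quad (i,a,b)^\rho=(i+1,a,b),\quad (i,a,b)^\tau=(-i,b^\pi,a^\pi).$$
Both $\rho$ and $\tau$ normalize $K$. The groups $K\la\rho\ra$ and $K\la\rho,\tau\ra$ are said to be of {\it Praeger--Xu type}. They induce $\ZZ_p$ and $\Di_{2p}$ on the blocks $C_i=\{i\}\times\Delta\times\Delta'$, and their orders are divisible by $p^{p+1}$.

Call $I\subseteq\Delta\times\Delta'$ {\it admissible} if it is the set of flags or of antiflags of a design in (a), or if $I=\{(a,b)\in\FF_p^2\mid b-a\in D_1\}$, where $D_1$ is $\{0\}$ or a subgroup of $\FF_p^*$. The graph $\PX(I)$ has vertex set $\Om$, and its edges join $(i,a,b)$ to $(i+1,a',b')$ whenever $(a',b)\in I$. It is arc-transitive under $K\la\rho,\tau\ra$, where in (b) we take $\mu=-1$, and $D=D_0=D_1$ if $D_1\neq\{0\}$.
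\end{example}

The projective groups in Theorem~\ref{Thm-group}~(4) already occur for undirected graphs.

\begin{lemma}\label{Aut-PX}
If $I$ is the set of flags of a design in Example~{\rm\ref{Ex-PX}~(a)}, then $\Aut(\PX(I))=Y^p\rtimes\Di_{2p}$.
\end{lemma}

\begin{proof}
Let the design have parameters $(p,k,\lambda)$, so that $0\leq\lambda<k<p$. Two vertices in different blocks $C_i$ have $0$ or $k^2$ common neighbours. Two vertices in one block have $(k+\lambda)p$ common neighbours if they differ in one coordinate, and $2\lambda p$ if they differ in two. So every automorphism $g$ permutes the blocks $C_i$, and after multiplying it by an element of $\la\rho,\tau\ra$ we may assume that it fixes each of them. Two vertices $(i,a,b)$ and $(i,a',b')$ have the same neighbours in $C_{i-1}$ exactly when $a=a'$, and the same neighbours in $C_{i+1}$ exactly when $b=b'$. Hence $g$ acts coordinatewise on each $C_i$, and preservation of edges means that $g\in Y^p$.
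\end{proof}

The last example is essentially that of \cite{WFZ}.

\begin{example}\label{Ex-SL}
Let $p\in\{5,7,11\}$, let $V=\FF_p^2$, and let $Z$ be the group of scalars in $\GL(2,p)$. The group $\SL(2,p)Z$ acts $2$-transitively, with kernel $Z$, on a set $\Lambda$ of size $p$, and this action is unique up to conjugation in $\GL(2,p)$. Let
$$G_0=V\rtimes\SL(2,p)\quad\mbox{and}\quad G_1=V\rtimes\SL(2,p)Z$$
act on $V\times\Lambda$, and let $\Theta$ be the set of pairs $((u,i),(v,j))$ with $u\neq v$ and $i\neq j$. We denote by $\XX_p$ the underlying graph of an orbital of $G_0$ contained in $\Theta$.
\end{example}

\begin{lemma}\label{orbitals}
With the notation of Example~{\rm\ref{Ex-SL}}, the following hold.
\begin{itemize}
\item[(1)] $\Theta$ is a union of two orbitals of $G_1$, and of $p-1$ orbitals of $G_0$. The latter have valency $p^2-1$ and are not self-paired.
\item[(2)] If $p=7$ or $11$, then $G_1$ is transitive on the edges of the graph $\K_{p^2}\times\K_p$ with arc set $\Theta$.
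\item[(3)] If $p=5$, then $G_1$ is arc-transitive on $\XX_5$, and $V\rtimes\GL(2,5)$, acting on $\Lambda$ as $\PGL(2,5)\cong\Sy_5$, is transitive on $\Theta$.
\end{itemize}
In particular, $\XX_p$ has valency $2(p^2-1)$ and is unique up to isomorphism.
\end{lemma}

\begin{proof}
Let $F$ and $F^+$ be the pointwise and setwise stabilizers in $\SL(2,p)$ of two points $i,j\in\Lambda$. They have orders $p+1$ and $2(p+1)$, and contain $-1$. The orbits of $G_0$ on the arcs and on the edges of $\K_{p^2}\times\K_p$ correspond to the orbits of $F$ and of $F^+$ on $V\setminus\{0\}$. Being a $p'$-subgroup of $\SL(2,p)$, the group $F^+$ is semiregular on $V\setminus\{0\}$, which gives the statements on $G_0$ in (1). It also shows that the stabilizer in $F^+$ of a $1$-space has order dividing $p-1$. So the stabilizer in $F$ is $\{\pm1\}$, and $F$ has two orbits on the $1$-spaces. This completes (1).

For $p=7$ or $11$ we have $(2(p+1),p-1)=2$, so $F^+$ is transitive on the $1$-spaces, and (2) follows. For $p=5$, the set $F^+\setminus F$ contains an element of order $4$, which has an eigenvector. Hence $F^+$ preserves both orbits of $F$ on the $1$-spaces, and $F^+$ and $FZ$ have the same two orbits on $V\setminus\{0\}$. Thus the arc set of $\XX_5$ is an orbital of $G_1$. The stabilizer of a $1$-space in $\Sy_5$ acts on $\Lambda$ as the Frobenius group $\AGL(1,5)$, and so it meets the stabilizer $\Sy_3$ of $i$ and $j$ trivially. Therefore this $\Sy_3$ is transitive on the six $1$-spaces, proving (3). Uniqueness follows, since $G_1$ and $V\rtimes\GL(2,5)$ normalize $G_0$.
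\end{proof}

\section{Two-closed groups with a component}\label{Components}

The goal of this section is the following part of Theorem~\ref{Thm-group}.

\begin{lemma}\label{component}
Let $G\leq\Sym(\Om)$ be a transitive, $2$-closed and indecomposable group of degree $p^3$ with $E(G)\neq1$. Then $G$ is of product type, or is a group of Example~{\rm\ref{Ex-PX}~(a)}, or is $\PSU(4,2).\ZZ_2$ of degree $27$.
\end{lemma}

\begin{proof}
Let $E=E(G)$ and let $P$ be a Sylow $p$-subgroup of $G$. Let $T$ be a component and let $\al$ be a point moved by $T$. Since $T$ is perfect, $T_\al Z(T)\neq T$, and so $T/Z(T)$ has a proper subgroup of $p$-power index. As $Z(T)\leq Z(E)\leq O_p(G)$, Proposition~\ref{simple}~(3) gives $Z(T)=1$. Thus $E$ is the direct product of the components, and they are simple.

For every $\al\in\Om$ and every component $T$, the group $T_\al$ is self-normalizing in $T$ by Proposition~\ref{simple}~(1). Since $E_\al$ normalizes $T_\al$, its projection to $T$ is $T_\al$. Hence $E_\al=\prod_TT_\al$, and the orbit $C=\al^E$ is the Cartesian product of the conjugacy classes $\{T_\al^t\mid t\in T\}$. Let $J(C)$ be the set of components acting nontrivially on $C$. Then $m=|J(C)|$ does not depend on $C$, and $1\leq m\leq3$. If $p=3$ then $m=1$, because $\Sy_3$ is solvable. So $m<p$ in all cases.

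\medskip
\noindent{\bf Case 1:} $J(C)$ is the same for all orbits $C$ of $E$.

Here $E=T_1\times\cdots\times T_m$. Since $m<p$, the group $P$ normalizes each $T_i$, and by Proposition~\ref{simple}~(2) it fixes each class of subgroups of $p$-power index in $T_i$. As $P$ is transitive, the groups $(T_i)_\al$ with $\al\in\Om$ form a single class $\Delta_i$. Let $\Lambda$ be the set of orbits of $E$. Then $\al\mapsto((T_1)_\al,\ldots,(T_m)_\al,\al^E)$ identifies $\Om$ with $\Delta_1\times\cdots\times\Delta_m\times\Lambda$. The group $G$ preserves this decomposition, permuting the $\Delta_i$ as it permutes the $T_i$.

If $\PSU(4,2)$ is a component, then it equals $E$ and is transitive, and $E^{(2)}\leq G\leq\Aut(E)$ gives $G=\PSU(4,2).\ZZ_2$. Otherwise each $T_i$ is $2$-transitive on $\Delta_i$, and so $\Sym(\Delta_i)\leq T_i^{(2)}\leq G$. If $G$ normalizes some $T_i$, it follows that $G=\Sym(\Delta_i)\times X$, where $X$ acts on the product of the remaining factors. The group $X$ is $2$-closed because $1\times X^{(2)}\leq G^{(2)}$.

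Assume that $G$ normalizes no $T_i$. Then $m=2$ or $3$, the components are conjugate, and $|\Delta_i|=p$. If $m=3$, then $\Sy_p\wr\ZZ_3\leq G\leq\Sy_p\wr\Sy_3$, and $G=\Sy_p\wr\Sy_3$ since these two groups have the same orbitals. If $m=2$, then $|\Lambda|=p$, and $G/(\Sy_p\times\Sy_p)$ is a subdirect product of $\ZZ_2$ and a transitive group $X\leq\Sym(\Lambda)$. The normal subgroup $G\cap\Sym(\Lambda)$ has index at most $2$ in $X$. It has no component, since $E$ is trivial on $\Lambda$. Therefore $X=\FF_p\rtimes D$ for some $D$, and $G$ is one of the groups of Example~\ref{Ex-product}.

\medskip
\noindent{\bf Case 2:} $J(C)$ is not the same for all orbits $C$ of $E$.

The unions of the orbits with equal $J(C)$ form a system of proper blocks. If $m=1$, then each component has its support in one of them, and $G$ is decomposable. If $m=3$, then $E$ is transitive. So $m=2$ and $p\geq5$, the group $E$ has $p$ orbits of length $p^2$, and the $p$ sets $J(C)$ are distinct. By indecomposability, each component acts nontrivially on at least two orbits.

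Let $g\in P$ permute the orbits cyclically. Then $g^p$ fixes each $J(C)$, and having odd order, it normalizes every component. Write $J(C)=\{T,T'\}$, where we may assume $T^g\neq T$. There is $j$ with $0<j<p$ and $T\in J(C^{g^j})$, which forces $T=(T')^{g^j}$. So the orbits and the components can be indexed by $\ZZ_p$ in such a way that $J(C_i)=\{T_i,T_{i+1}\}$. In particular, $G$ induces $\ZZ_p$ or $\Di_{2p}$ on the orbits.

Put $\Delta_i=\{(T_i)_\al\mid\al\in C_i\}$ and $\Delta_i'=\{(T_i)_\al\mid\al\in C_{i-1}\}$, so that $C_i=\Delta_i\times\Delta_{i+1}'$. By Proposition~\ref{simple}, $T_i$ has two orbits on $\Delta_i\times\Delta_i'$, and the smaller one is the set of flags of a design in Example~\ref{Ex-PX}~(a). The group $G$ permutes these $p$ designs, the rotations by isomorphisms and the reflections by dualities. After identifying all of them with one design, we have $G\leq Y^p\la\rho,\tau\ra$. Now $Y$ and $T_i$ have the same orbits on each of $\Delta\times\Delta$, $\Delta'\times\Delta'$ and $\Delta\times\Delta'$. Hence $Y^p\leq E^{(2)}\leq G$, and $G=Y^p\la\rho\ra$ or $Y^p\la\rho,\tau\ra$.
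\end{proof}

\section{Proof of Theorem~\ref{Thm-group}}\label{MainProof}

In the next two lemmas, $G\leq\Sym(\Om)$ is a transitive, $2$-closed and indecomposable group of degree $p^3$. They describe its intransitive normal $p$-subgroups. The first is a standard use of the dissection theorem.

\begin{lemma}\label{short}
A normal $p$-subgroup $N$ of $G$ with orbits of length $p$ has order $p$.
\end{lemma}

\begin{proof}
Each $N_\al$ is normal of index $p$ in $N$. So the set $\Delta=\{\be\in\Om\mid N_\be=N_\al\}$ is a block of $G$ and a union of $N$-orbits, and $N_\al N_\be=N$ for $\be\notin\Delta$. If $\Delta\neq\Om$, then $G$ is decomposable by Proposition~\ref{dissection}. Thus $\Delta=\Om$ and $N_\al=1$.
\end{proof}

The second lemma is the main step. The point stabilizers of $N$ are viewed as a configuration of subspaces, and a related configuration was used by Cho, Hirasaka and Kim~\cite{CHK} for $p$-schemes of order $p^3$.

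\begin{lemma}\label{long}
Let $K$ be the kernel of $G$ on a system of $p$ blocks, and assume that $N=O_p(K)$ is transitive on each block. Then one of the following holds:
\begin{itemize}
\item[(1)] $|N|=p^2$;
\item[(2)] $|N|=p^3$, and the group induced by $G$ on $N/\Phi(N)$ has a normal Sylow $p$-subgroup;
\item[(3)] $G$ is a group of Example~{\rm\ref{Ex-PX}~(b)}.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $|N|>p^2$. Let $g$ be a $p$-element of $G$ which moves the blocks, and write them as $C_i=C_0^{g^i}$ with $i\in\ZZ_p$. As $G$ is primitive on the blocks, objects attached to the $C_i$ in a $G$-invariant way are either all equal or pairwise distinct. Since $N\neq N_\al\Phi(N)$, the orbits of $\Phi(N)$ have length at most $p$, and $|\Phi(N)|\leq p$ by Lemma~\ref{short}.

\medskip
\noindent{\bf Case 1:} $|\Phi(N)|=p$.

The group $\Phi(N)$ is semiregular and central in $N$. For $\al\in C_i$, the group $M_i=N_\al\times\Phi(N)$ is normal of index $p$ in $N$, and so it depends only on $i$. It is elementary abelian, because $N_\al$ embeds in $N/\Phi(N)$. The intersection of all $M_i$ is normal in $G$ and has orbits of length $p$, so it equals $\Phi(N)$ by Lemma~\ref{short}. As $|N|>p^2$, the $M_i$ are pairwise distinct. The group $N=M_0M_1$ is nonabelian, since it is not elementary abelian. Hence $Z(N)=M_0\cap M_1$ has index $p^2$ in $N$, and it lies in every abelian maximal subgroup $M_i$. It follows that $Z(N)=\Phi(N)$ and $|N|=p^3$. Now $G$ permutes $p$ of the $p+1$ subgroups of order $p$ in $N/\Phi(N)\cong\ZZ_p^2$, namely the $M_i/\Phi(N)$. So it fixes the remaining one, and (2) holds.

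\medskip
\noindent{\bf Case 2:} $N$ is elementary abelian.

Let $|N|=p^d$, where $d\geq3$, and let $U$ be the dual space of $N$. For $\al\in C_i$, let $W_i\leq U$ be the annihilator of $N_\al$. The $W_i$ have dimension $2$ and span $U$, and so they are pairwise distinct. Their intersection is zero. Otherwise it is a $G$-invariant $1$-space, whose kernel is a normal subgroup of order $p^{d-1}$ with orbits of length $p$, contrary to Lemma~\ref{short}.

If $W_0\cap W_j=0$ for all $j\neq0$, then $N_\al N_\be=N$ for all $\al\in C_0$ and $\be\notin C_0$, and $G$ is decomposable by Proposition~\ref{dissection}. So, replacing $g$ by a power, we may assume $W_{-1}\cap W_0=\la x_0\ra\neq0$. Put $x_i=x_0^{g^i}$, so that $W_{i-1}\cap W_i=\la x_i\ra$. The $p$-element $g^p$ fixes $\la x_0\ra$, and hence $x_p=x_0$. If $\la x_0\ra=\la x_1\ra$, then $x_0$ lies in every $W_i$, which is impossible. Therefore
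$$W_i=\la x_i,x_{i+1}\ra\quad\mbox{for all } i\in\ZZ_p.$$
Thus $U$ is a cyclic $\la g\ra$-module generated by $x_0$ and annihilated by $(g-1)^p$. So $d\leq p$, and the vectors $e_k=x_0(g-1)^k$ with $0\leq k<d$ form a basis of $U$. We have $x_i=\sum_k\binom{i}{k}e_k$. Sending $n\in N$ to the function $i\mapsto x_i(n)$ therefore identifies $N$ with the space of polynomials in $\FF_p[\xi]$ of degree less than $d$, with $x_i$ the evaluation at $i$. In particular, any $d$ of the $x_i$ are linearly independent.

Assume first that $d=3<p$. For $\al\in C_i$, the group $N_\al$ is spanned by $(\xi-i)(\xi-i-1)$. In the projective plane of all $a\xi^2+b\xi+c$, these $p$ points lie on the nonsingular conic $b^2-4ac=a^2$. A nonsingular conic is determined by five of its points. So $G$ preserves this conic, and fixes its one remaining point. The stabilizer in $\PGL(3,p)$ of a conic and a point on it is $\AGL(1,p)$. As the scalars form a central $p'$-group, (2) holds.

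From now on assume $d\geq4$ or $d=p=3$. We prove that (3) holds. Choose points $\al_i\in C_i$, and give $\al_i^n$ the label $(i,x_i(n),x_{i+1}(n))$ for $n\in N$. Then $N$ becomes a subgroup of the group $\FF_p^p$ of all maps
$$(i,a,b)\mapsto(i,a+n_i,b+n_{i+1}).$$
The action on $C_i\times C_j$ involves at most $\min\{4,p\}\leq d$ of the coordinates $n_k$. Hence $N$ and $\FF_p^p$ have the same orbitals. The group $N^{(2)}$ is normal in $K$, and it induces the same regular group as $N$ on each block. So it is a $p$-group, and $N=N^{(2)}=\FF_p^p$.

Now the $x_i$ form a basis of $U$, and distinct $W_i$ and $W_j$ meet if and only if $j=i\pm1$. So $G/K\leq\Di_{2p}$, and $K$ fixes every $\la x_i\ra$. The centralizer $C_G(N)$ fixes each $W_i$ and hence each $C_i$, on which it centralizes a regular abelian group. It is therefore a normal $p$-subgroup of $K$, that is, $C_G(N)=N$. Thus $K/N\leq(\FF_p^*)^p$, and $N\la g\ra$ is a Sylow $p$-subgroup of $G$.

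The element $g^p\in N$ is fixed by $g$, so it is a constant vector $(c,\ldots,c)$. If $n\in N$ has coordinate sum $-c$, then $(gn)^p=1$. By Gasch\"utz's theorem~\cite[I.17.4]{Hupp}, $N$ has a complement $M$ in $G$. The stabilizer of $C_0$ in $M$ is a $p'$-group, and it fixes a point of $C_0$ by the Schur--Zassenhaus theorem. We now choose the $\al_i$ to be the $M$-orbit of this point, take $g$ in $M$, and rescale the $x_i$ so that again $x_i=x_0^{g^i}$. Then $g=\rho$, and $K_0=M\cap K$ consists of maps
$$\lambda=(\lambda_i)_{i\in\ZZ_p}:\ (i,a,b)\mapsto(i,\lambda_ia,\lambda_{i+1}b).$$

\noindent{\bf Claim:} There are $D_0\leq D\leq\FF_p^*$ such that $K_0$ is the group of all $\lambda\in D^p$ whose entries lie in one coset of $D_0$.

\smallskip
Since $\rho$ normalizes $K_0$, the groups $D=\{\lambda_i\mid\lambda\in K_0\}$ and $F=\{(\lambda_i,\lambda_{i+1})\mid\lambda\in K_0\}$ do not depend on $i$. Let $\lambda$ be any vector with $(\lambda_i,\lambda_{i+1})\in F$ for all $i$. On each block it agrees with an element of $K_0$. The $K$-orbit of a pair $((i,a,b),(i+1,a',b'))$ is determined by the set $(b-a')D$, which $\lambda$ does not change, and $K$ is transitive on $C_i\times C_j$ for $j\neq i,i\pm1$. So $\lambda\in K^{(2)}\leq K$, and $\lambda\in K_0$ because it fixes every $\al_i$.

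The group $F$ is subdirect in $D\times D$, and $D$ is cyclic. By Goursat's lemma, there are $D_0\leq D$ and $\sigma\in\Aut(D/D_0)$ with $F=\{(u,v)\mid vD_0=(uD_0)^\sigma\}$. Going once around $\ZZ_p$ with the elements of $K_0$ gives $\sigma^p=1$. As $|\Aut(D/D_0)|<p$, we get $\sigma=1$, as claimed.

\medskip
By the Claim, $K$ is as in Example~\ref{Ex-PX}~(b), and we are done if $G=K\la\rho\ra$. Otherwise some $t\in M$ maps each $C_i$ to $C_{-i}$, and hence $\la x_i\ra$ to $\la x_{1-i}\ra$. So $(i,a,b)^t=(-i,\mu_{i+1}b,\mu_ia)$ for some $\mu_i\in\FF_p^*$. The element $\rho t\rho t^{-1}$ of $K_0$ has entries $\mu_{i+1}/\mu_i$. These $p$ entries lie in one coset of $D_0$ and have product $1$, so they lie in $D_0$. Multiplying $t$ by an element of $D_0^p\leq K_0$, we may assume that all $\mu_i$ equal some $\mu$. Then $t^2\in K_0$ gives $\mu^2\in D$. Thus $t=\tau$ and $G=K\la\rho,\tau\ra$.
\end{proof}

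\noindent{\bf Proof of Theorem~\ref{Thm-group}.}
By Lemmas~\ref{wreath} and \ref{component}, we may assume that $G$ is indecomposable and $E(G)=1$. We also assume that $G$ is not of Praeger--Xu type. Let $Q=O_p(G)$ and $\al\in\Om$. By Proposition~\ref{Fitting}, $G/Q$ is a linear group on $Q/\Phi(Q)$ with no nontrivial normal $p$-subgroup.

\medskip
\noindent{\bf Case 1:} $Q$ is transitive.

If $Q$ is regular, then (1) holds, so let $Q_\al\neq1$. The group $N=Q_\al\Phi(Q)\neq Q$ is the kernel of $Q$ on the orbits of $\Phi(Q)$. It is normal in $G$, intransitive and not semiregular. By Lemma~\ref{short}, its orbits have length $p^2$, and so $|Q:N|=p$. If $K$ is the kernel of $G$ on these orbits, then $O_p(K)=Q\cap K=N$. Hence Lemma~\ref{long} gives $|N|=p^3$ and $|Q|=p^4$. Since $|\Phi(Q)|\geq p^2$ and $Q$ is not cyclic, $Q/\Phi(Q)\cong\ZZ_p^2$.

The group $G/Q$ fixes the $1$-space $N/\Phi(Q)$. So its Sylow $p$-subgroup is normal, and therefore trivial. By Maschke's theorem, $N/\Phi(Q)$ has a $G$-invariant complement $R/\Phi(Q)$. Then $R$ is normal in $G$ of order $p^3$, and $RQ_\al=RN=Q$. Thus $R$ is regular, and (1) holds.

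\medskip
\noindent{\bf Case 2:} $Q$ is intransitive.

Now $p$ divides $|G/Q|$, so the Sylow $p$-subgroups of $G/Q$ are not normal. In particular, $Q$ is not cyclic. By Lemma~\ref{short} its orbits have length $p^2$, and Lemma~\ref{long}, applied with $N=Q$, gives $Q\cong\ZZ_p^2$. Hence $\SL(2,p)\leq G/Q\leq\GL(2,p)$.

The stabilizer $G_\al$ is a $p'$-group containing a Sylow $2$-subgroup of $G$. So it meets the preimage of $\{\pm1\}$ in a subgroup $\la z\ra$ of order $2$, and $G_\al\leq H:=C_G(z)$. By the Frattini argument, $G=Q\rtimes H$, and so $|H:G_\al|=p$. Since $H\cap QG_\al=G_\al$, we may identify $\Om$ with $V\times\Lambda$, where $G$ acts on $V=\FF_p^2$ as an affine group and $\Lambda$ is the set of cosets of $G_\al$ in $H$. Every normal $p'$-subgroup of $H$ is trivial on $\Lambda$.

If $p=3$, then the quaternion subgroup of $\SL(2,3)$ is trivial on $\Lambda$ and transitive on $V\setminus\{0\}$. So $G$ contains $\Sym(V)\times1$ as a normal subgroup, contrary to $E(G)=1$. Thus $p\geq5$, and $\PSL(2,p)$ is transitive on $\Lambda$, which gives $p\in\{5,7,11\}$.

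Suppose $H\not\leq\SL(2,p)Z$, where $Z$ is the group of scalars. Then $H$ induces $\PGL(2,p)$ on $\Lambda$. For $p=7$ or $11$ this is impossible, because $\PGL(2,p)$ interchanges the two classes of subgroups of index $p$ in $\PSL(2,p)$. For $p=5$ we get $H=\GL(2,5)$, and Lemma~\ref{orbitals}~(3) gives $G^{(2)}=\Sy_{25}\times\Sy_5$, a contradiction. So $\SL(2,p)\leq H\leq\SL(2,p)Z$. The index $(p-1)/2$ of the first group in the last is a prime. Hence $G$ is $G_0$ or $G_1$ of Example~\ref{Ex-SL}, and (5) holds. \qed

\section{Proofs of Theorems~\ref{Thm-edge} and \ref{Thm-half}}\label{Graphs}

We first use Theorem~\ref{Thm-group} to find the $2$-closed groups above $G_0$.

\begin{lemma}\label{over}
With the notation of Example~{\rm\ref{Ex-SL}}, let $A$ be a $2$-closed group containing $G_0$. Then $A=G_0$, or $A=G_1$, or $\Theta$ lies in one orbital of $A$.
\end{lemma}

\begin{proof}
A point stabilizer $F$ of $G_0$ is maximal in $\SL(2,p)$, is irreducible on $V$, and contains $z=-1$. So an overgroup of $F$ in $G_0$ either contains $V$, or meets $V$ trivially and then centralizes $z$. The only proper overgroups are therefore $VF$, $\SL(2,p)$ and $G_0$. Thus the only nontrivial blocks of $G_0$ are the {\it rows} $V\times\{i\}$ and the {\it columns} $\{v\}\times\Lambda$, and $G_0$ is $2$-transitive on the rows and on the columns. We go through Theorem~\ref{Thm-group} for $A$.

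Suppose that $A$ has a regular normal subgroup $R$. Then $C_R(z)$ is regular on the set $\{0\}\times\Lambda$ of fixed points of $z$, and it is normalized by $\SL(2,p)$. This gives $\PSL(2,p)\leq\AGL(1,p)$, which is absurd. If $A$ is a generalized wreath product, then its two nested block systems coincide with the rows or with the columns, and the pairs in different blocks form one orbital. If $A=\Sy_b\times X$, then either $A$ is $2$-transitive or $\Theta$ is an orbital. The other groups of product type have abelian Sylow $p$-subgroups, whereas $G_0$ does not. A group of Praeger--Xu type would induce a solvable group on the rows.

There remains the case that $A$ is conjugate to $G_0$ or $G_1$ by some permutation $h$. Comparing derived subgroups, we see that $h$ normalizes $G_0$. So $h$ preserves the rows and the columns and normalizes $V$, that is, $h\in\AGL(2,p)\times\Sym(\Lambda)$. Then $h$ also normalizes $V\rtimes Z$ and $G_1$. Hence $A=G_0$ or $G_1$.
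\end{proof}

Lemmas~\ref{orbitals} and \ref{over} have the following immediate consequence.

\begin{corollary}\label{sporadic}
The groups $G_0$ and $G_1$ are $2$-closed. Moreover, $\Aut(\XX_5)=G_1$, and for $p=7$ or $11$ the graph $\XX_p$ is half-arc-transitive with $\Aut(\XX_p)=G_0$.
\end{corollary}

\noindent{\bf Proof of Theorem~\ref{Thm-edge}.}
A normal Cayley graph has automorphism group $R\rtimes H$, and so it is edge-transitive if and only if $S$ has the form given in (1). Direct products of arc-transitive graphs, the graphs $\Sigma[\ov{\K_b}]$, the distance graphs of $H(3,p)$, and the Schl\"afli graph and its complement are arc-transitive. Together with Section~\ref{Examples} and Corollary~\ref{sporadic}, this proves the sufficiency and the last assertion.

Now let $\Ga$ be edge-transitive and let $A=\Aut(\Ga)$. Then $\Ga$ is the underlying graph of one orbital $O$ of $A$. As $\Ga$ is connected, no edge lies inside a proper block. If $A$ has a regular normal subgroup, then (1) holds. If $A$ is decomposable, then $\Ga=\Sigma[\ov{\K_b}]$ by Lemma~\ref{wreath}, where $\Sigma$ is the quotient graph on $\BB$. If $A=\Sy_b\times X$, then $\Ga$ is $\K_{p^3}$ or $\K_b\times\Sigma$, where $\Sigma$ is the underlying graph of an orbital of $X$. In both cases $\Sigma$ is connected, and it is arc-transitive by Proposition~\ref{Cayley}~(2). If $A=\Sy_p\wr\Sy_3$, then $\Ga$ is $H(3,p)$, its distance-$2$ graph, or $\K_p\times\K_p\times\K_p$.

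Let $A$ be as in Example~\ref{Ex-product}. Scaling the last coordinate, we may assume that $O$ contains a pair $((a,b,0),(a',b',1))$ with $(a,b)\neq(a',b')$. Put $\Sigma=\Cay(\FF_p,\pm D)$. If $a\neq a'$ and $b\neq b'$, then $\Ga=\K_p\times\K_p\times\Sigma$. Otherwise $\Ga=H(2,p)\times\Sigma$, unless $A$ is the twisted subgroup and $-1\in D^2$, in which case $\Ga\cong\TT(p,|D|)$.

Let $A$ be of Praeger--Xu type. If $O$ joins blocks $C_i$ and $C_j$ with $j\neq i\pm1$, then it contains $C_i\times C_j$, and $\Ga$ is as in (2). Otherwise the edges between $C_0$ and $C_1$ form one orbit of $K$ or of $K\la\tau\rho\ra$. The $K$-orbit of $((0,a,b),(1,a',b'))$ is determined by the $Y$-orbit of $(a',b)$. In case (a) of Example~\ref{Ex-PX}, this is the set of flags or of antiflags, and it is preserved by $\pi$. In case (b), it is given by $b-a'\in cD$ for some $c\in\FF_p$, and $\tau\rho$ multiplies $b-a'$ by $-\mu$. So the edges are given by $b-a'\in cD$ or by $b-a'\in c\la D,-\mu\ra$, and after scaling $c$ is $0$ or $1$. Applying $\rho$, we get $\Ga\cong\PX(I)$ with $I$ admissible.

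Finally, if $A=\PSU(4,2).\ZZ_2$, then $\Ga$ is the Schl\"afli graph or its complement. If $A=G_0$ or $G_1$, then $O\subseteq\Theta$, and $\Ga$ is $\XX_p$ or $\K_{p^2}\times\K_p$ by Lemma~\ref{orbitals}. By Theorem~\ref{Thm-group} there are no other cases. \qed

\medskip
For Theorem~\ref{Thm-half} we need one more lemma.

\begin{lemma}\label{coprime}
Let $\Ga=\Cay(R,S)$ be a connected half-arc-transitive normal Cayley graph of order $p^3$. Then $R$ is nonabelian and $p\nmid|\Aut(R,S)|$.
\end{lemma}

\begin{proof}
By Proposition~\ref{Cayley}~(2), the group $A=\Aut(\Ga)$ has no transitive abelian subgroup, and in particular $R$ is nonabelian. Also $A$ is indecomposable, since otherwise $\Ga=\Sigma[\ov{\K_b}]$ would be arc-transitive. Let $H=\Aut(R,S)$ and $Z=Z(R)$, and note that $S=s^H\cup(s^{-1})^H$ for each $s\in S$. As $S$ generates $R$, it misses every proper $H$-invariant subgroup. If $H_1$ is the kernel of $H$ on $R/Z$, then $ZH_1$ is a normal $p$-subgroup of $A$ with orbits of length $p$. So $H_1=1$ by Lemma~\ref{short}, and $H\leq\GL(2,p)$.

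Following Baer~\cite{Baer}, we regard $R$ as a Lie ring, with $x+y=xy[y,x]^{1/2}$ and with the commutator as bracket. The group and the Lie ring have the same automorphisms, and $-x=x^{-1}$.

Suppose that $\sigma\in H$ has order $p$, and let $M/Z$ be its fixed $1$-space in $R/Z$. Take $a\in R\setminus M$ and put $b=a^\sigma-a$. Then $b\in M\setminus Z$, and $pb=0$ because $\sigma$ fixes $pa\in Z$. So $M=\la b\ra\oplus Z\cong\ZZ_p^2$. The automorphisms of $M$ which are trivial on $Z$ and on $M/Z$ form a group of order $p$, and both $\sigma$ and conjugation by $a$ lie in it. If $\sigma$ is nontrivial on $M$, then some $a\sigma^k\in A$ centralizes $M$, and $\la M,a\sigma^k\ra$ is abelian and transitive, a contradiction. Hence $\sigma$ is trivial on $M$, and its orbits on $R\setminus M$ are the sets $w+\la b\ra$.

Additively, $R=(\la a\ra+Z)\oplus\la b\ra$. Let $\theta$ act as $-1$ on the first summand and as $1$ on the second. Since $[a,b]$ generates $Z$, the map $\theta$ is an automorphism of $R$. It sends $w+\la b\ra$ to $-w+\la b\ra$, and so it preserves $S\setminus M$.

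If $\la\sigma\ra$ is normal in $H$, then $M$ is $H$-invariant, $S\cap M=\emptyset$, and $\theta\in H$. Otherwise $\SL(2,p)\leq H$. The central involution of $\SL(2,p)$ then gives an $H$-invariant additive decomposition $R=V\oplus Z$, and $S=-S$ is a union of sets $(V\setminus\{0\})+z$ with $z\in Z$. We may choose $a$ in $V$. Then $V$ is spanned by $a$ and $b$, and again $\theta\in H$. In either case, for $s\in S\setminus M$ the elements $s^\theta$ and $s^{-1}$ lie in one $\la\sigma\ra$-orbit. So $H$ is transitive on $S$ and $\Ga$ is arc-transitive, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-half}.}
A half-arc-transitive graph of order $p^3$ is connected by Proposition~\ref{Cayley}~(2). So the necessity follows from Theorem~\ref{Thm-edge} and Lemma~\ref{coprime}. By Corollary~\ref{sporadic}, $\XX_7$ and $\XX_{11}$ are half-arc-transitive. They are not normal Cayley graphs, because $O_p(G_0)=V$ is intransitive.

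Let $\Ga=\Cay(R,S)$ be as in (1) and let $A=\Aut(\Ga)$. Then $R\rtimes H$ is edge-transitive. It is the normalizer of $R$ in $A$ by Proposition~\ref{Cayley}~(1), and $p\nmid|H|$, so $R$ is a Sylow $p$-subgroup of $A$. As $p^{p+1}\nmid|A|$, the group $A$ is neither decomposable nor of Praeger--Xu type. In particular, $\Ga$ is connected. A Sylow $p$-subgroup of a group of product type, or of $\PSU(4,2).\ZZ_2$, is abelian or has order at least $p^4$. If $A=G_0$ or $G_1$, then the normalizer of $R$ has order at most $p^3(p-1)^2/2$, so that $|S|\leq2|H|\leq(p-1)^2$. But the arcs of $\Ga$ lie in $\Theta$, and so $|S|\geq p^2-1$ by Lemma~\ref{orbitals}~(1), a contradiction.

By Theorem~\ref{Thm-group}, $A$ therefore has a regular normal subgroup, which must be the Sylow subgroup $R$. Thus $A=R\rtimes H$. Since $H$ has two orbits on $S$, the graph $\Ga$ is half-arc-transitive.

For the last statement we argue as in Babai~\cite{Babai}. An isomorphism from $\Cay(R,S)$ to $\Cay(R_1,S_1)$ may be chosen to map $1$ to $1$. It carries the unique Sylow $p$-subgroup $R$ of the first automorphism group to the unique Sylow $p$-subgroup $R_1$ of the second. Hence it is a group isomorphism $R\to R_1$, and it maps $S$ to $S_1$. The converse is clear. \qed

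\end{document}
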